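\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Power means and the Wasserstein mean]{Sharp majorisation inequalities between the power means and the Wasserstein mean}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We determine, for every real $p$, the best exponent in the weak majorisation of the power mean $Q_p$ of positive definite matrices by their Wasserstein mean $\Omega$. For $0<p\le 1/2$, the matrix $Q_p^r$ is always weakly majorised by $\Omega^r$ if and only if $r\ge p/(1-p)$. The limiting case $p=0$ is a theorem of Bhatia, Jain and Lim, and the case $p=1/2$ proves their conjecture. We also prove their determinant conjecture, and the norm conjecture of Bhatia, Lim and Yamazaki.
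\end{abstract}

\section{Introduction}

Denote by $\mathbb P$ the cone of complex positive definite matrices of order $n$. Let $A_1,\dots,A_m\in\mathbb P$, and let $w_1,\dots,w_m$ be positive weights with sum $1$. The \emph{Wasserstein mean} $\Omega=\Omega(w;A_1,\dots,A_m)$ is the point of $\mathbb P$ that minimises $\sum_j w_jd^2(X,A_j)$, where
\[
d^2(A,B)=\tr(A+B)-2\tr\big(A^{1/2}BA^{1/2}\big)^{1/2}.
\]
Equivalently \cite{ac,bjl1}, it is the only $X\in\mathbb P$ for which
\begin{equation}
X=\sum_{j=1}^m w_j\big(X^{1/2}A_jX^{1/2}\big)^{1/2}.\label{fixed}
\end{equation}

We compare $\Omega$ with the \emph{power means}
\[
Q_p=\Big(\sum_{j=1}^m w_jA_j^p\Big)^{1/p}\quad(p\ne0),\qquad
Q_0=\exp\Big(\sum_{j=1}^m w_j\log A_j\Big).
\]
The matrix $Q_0$ is the \emph{log Euclidean mean}. For commuting matrices $\Omega$ coincides with $Q_{1/2}$. Write $\lambda(A)=(\lambda_1(A),\dots,\lambda_n(A))$ for the eigenvalues of a Hermitian matrix $A$ in decreasing order. Bhatia and Grover \cite{bg} showed that
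\begin{equation}
\lambda_i(Q_p)\le\lambda_i(Q_q)\qquad\text{for } p\le q,\ 1\le i\le n.\label{mono}
\end{equation}

For decreasingly ordered $x,y\in\mathbb R^n$, the \emph{weak majorisation} $x\prec_w y$ means that $\sum_{i\le k}x_i\le\sum_{i\le k}y_i$ for all $k$. For nonnegative vectors, the same condition with products in place of sums is written $x\prec_{w\log}y$. The main theorem of Bhatia, Jain and Lim \cite{bjl2} is
\begin{equation}
\lambda(Q_0)\prec_{w\log}\lambda(\Omega).\label{bjl}
\end{equation}
They conjectured that
\begin{equation}
\lambda(Q_{1/2})\prec_w\lambda(\Omega),\label{conj}
\end{equation}
which is to say that $|||Q_{1/2}|||\le|||\Omega|||$ for all unitarily invariant norms. They verified this for the operator norm and the trace norm and, when $m=2$, for the Frobenius norm. In the other direction, Audenaert \cite{au} had proved
\begin{equation}
\det\Omega\le\det Q_{1/2}\label{det}
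\end{equation}
for two matrices with equal weights. A second conjecture in \cite{bjl2} is that \eqref{det} holds for any number of matrices.

Since then, Kim \cite{kim} has extended \eqref{bjl} to a one-parameter deformation of $\Omega$, and Gan and Huang \cite{gh} have compared the Wasserstein and spectral geometric means of two matrices. The work closest to ours is that of Vuong, Nguyen and Dinh \cite{vnd}. For $m=2$ they show that the Heron mean
\[
w_1^2A_1+w_2^2A_2+2w_1w_2(A_1\#A_2),
\]
in which $\#$ is the geometric mean, is weakly majorised by both $Q_{1/2}$ and $\Omega$. This does not compare the last two with each other. To our knowledge both conjectures of \cite{bjl2} have remained open, the first even for $m=2$.

The relations \eqref{bjl} and \eqref{conj} belong to a single scale. For $x>0$ put
\[
h_r(x)=\frac{x^r-1}{r}\quad(r\neq0),\qquad h_0(x)=\log x,
\]
and for $A,B\in\mathbb P$ write $A\prec_{[r]}B$ if
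\[
\sum_{i=1}^kh_r(\lambda_i(A))\le\sum_{i=1}^kh_r(\lambda_i(B)),\qquad 1\le k\le n.
\]
For $r>0$ this says that $\lambda(A^r)\prec_w\lambda(B^r)$, and for $r=0$ that $\lambda(A)\prec_{w\log}\lambda(B)$. If $r<s$, then $h_s$ is an increasing convex function of $h_r$, and so
\begin{equation}
A\prec_{[r]}B\ \Longrightarrow\ A\prec_{[s]}B.\label{nest}
\end{equation}
Thus the statement $Q_p\prec_{[r]}\Omega$ becomes stronger as $p$ increases and as $r$ decreases. Our main result tells exactly when it is true.

\begin{thm}\label{main}
Let $p$ and $r$ be real numbers. The relation
\begin{equation}
Q_p\prec_{[r]}\Omega\label{rel}
\end{equation}
holds for all $n$, $m$, all weights and all $A_1,\dots,A_m\in\mathbb P$ if and only if one of the following conditions is satisfied:
\begin{enumerate}
\item[(i)] $0\le p\le 1/2$ and $r\ge p/(1-p)$;
\item[(ii)] $-1<p<0$ and $r\ge0$;
\item[(iii)] $p\le-1$.
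\end{enumerate}
In case \textup{(iii)} we have $\lambda_i(Q_p)\le\lambda_i(\Omega)$ for every $i$.
\end{thm}

The heart of the theorem is the family of majorisations
\begin{equation}
\lambda\big(Q_p^{\,p/(1-p)}\big)\prec_w\lambda\big(\Omega^{\,p/(1-p)}\big),\qquad 0<p\le1/2.\label{curve}
\end{equation}
At $p=1/2$ this is the conjecture \eqref{conj}, and as $p\to0$ it gives \eqref{bjl}. The exponent in \eqref{curve} cannot be lowered even for two $2\times2$ matrices with equal weights. For $m=2$ and equal weights, the case $p=1/2$ reads
\[
|||A+B+A^{1/2}B^{1/2}+B^{1/2}A^{1/2}|||\le|||A+B+(AB)^{1/2}+(BA)^{1/2}|||.
\]

At the lower end of the spectrum the comparison between $Q_{1/2}$ and $\Omega$ is reversed. This settles the second conjecture.

\begin{thm}\label{lower}
The inequalities
\begin{equation}
\sum_{i=k}^nh_r(\lambda_i(\Omega))\le\sum_{i=k}^nh_r(\lambda_i(Q_{1/2})),\qquad1\le k\le n,\label{low}
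\end{equation}
hold for all $n$, $m$, all weights and all $A_1,\dots,A_m\in\mathbb P$ if and only if $r\le1/2$. In particular \eqref{det} is always true. Equality occurs in \eqref{det} if and only if $\Omega$ commutes with every $A_j$, and then $\Omega=Q_{1/2}$.
\end{thm}

These theorems are proved in Section 2. In Section 3 we use one of the same ideas to prove the conjecture of Bhatia, Lim and Yamazaki \cite{bly} on the Lim--P\'alfia power means.

\section{Proofs}

We use the following standard facts from \cite{b} without further comment. If $0\le H\le K$, then $\lambda_i(H)\le\lambda_i(K)$ for all $i$, and $H^s\le K^s$ for $0<s\le1$. For $H,K\ge0$ we have $\tr HK\le\sum_i\lambda_i(H)\lambda_i(K)$. Weak log majorisation implies weak majorisation. We also need Araki's inequality \cite{ar}: for $U,V\ge0$,
\begin{equation}
\lambda(U^sV^sU^s)\prec_{w\log}\lambda\big((UVU)^s\big),\qquad0<s\le1.\label{araki}
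\end{equation}
The Schatten norms are denoted by $\|\cdot\|_s$.

It is convenient to describe the matrices $A_j$ by means of the optimal transport maps
\[
T_j=\Omega^{-1/2}\big(\Omega^{1/2}A_j\Omega^{1/2}\big)^{1/2}\Omega^{-1/2},
\]
as in \cite{ac,bjl1}. These lie in $\mathbb P$, and by \eqref{fixed} they satisfy
\begin{equation}
A_j=T_j\Omega T_j,\qquad\sum_{j=1}^mw_jT_j=I.\label{T}
\end{equation}
Conversely, take any $X,T_1,\dots,T_m\in\mathbb P$ with $\sum_jw_jT_j=I$, and put $A_j=T_jXT_j$. Then $(X^{1/2}A_jX^{1/2})^{1/2}=X^{1/2}T_jX^{1/2}$. So $X$ solves \eqref{fixed}, and is the Wasserstein mean of the $A_j$. All our examples will be constructed in this way.

The mean $\Omega$ is not a monotone function of the $A_j$ \cite{bjl1}. We therefore keep the $T_j$ fixed and let the mean itself vary. Define
\[
S(X)=\sum_{j=1}^mw_j(T_jXT_j)^{1/2},\qquad X\in\mathbb P.
\]
Then $S(\Omega)=Q_{1/2}^{1/2}$, and
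\begin{equation}
X\le X'\ \Longrightarrow\ S(X)\le S(X'),\qquad S(cI)=\sqrt c\,I\quad(c>0).\label{S}
\end{equation}

We begin with two trace inequalities. The first is the trace norm case of \eqref{conj}, which is deduced in \cite{bjl2} from the fixed point iteration of \cite{abc}. Here is a direct proof.

\begin{prop}\label{trace}
For every $X\in\mathbb P$,
\[
\tr S(X)^2\le\tr X\qquad\text{and}\qquad\tr S(X)\ge\tr X^{1/2}.
\]
\end{prop}

\begin{proof}
Let $Y\ge0$ and $B_j=(T_jXT_j)^{1/2}$. Since $YB_j^2Y=YT_jXT_jY$, the matrices $B_jY$ and $X^{1/2}T_jY$ have the same singular values. By the Cauchy--Schwarz inequality,
\[
\tr B_jY\le\|X^{1/2}T_jY\|_1\le\|X^{1/2}T_j^{1/2}\|_2\,\|T_j^{1/2}Y\|_2
\le\tfrac12\tr T_j(X+Y^2).
\]
Averaging over $j$ gives $2\tr S(X)Y\le\tr X+\tr Y^2$. The choice $Y=S(X)$ yields the first inequality. The second is the average of the inequalities
\begin{equation}
\tr B_j=\|X^{1/2}T_j\|_1\ge\tr X^{1/2}T_j.\label{tracenorm}
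\end{equation}
\end{proof}

Next we pass from traces to partial sums of eigenvalues by truncating the spectrum of $X$. This device is used in \cite[Lemma 4.1]{vnd} for maps that are order preserving, homogeneous and unital, and do not increase the trace. We need only the monotonicity of $S$, not that of its square, and we truncate from both sides.

\begin{prop}\label{trunc}
For every $X\in\mathbb P$ and $1\le k\le n$,
\begin{align}
\sum_{i=1}^k\lambda_i(S(X))^2&\le\sum_{i=1}^k\lambda_i(X),\label{top}\\
\sum_{i=k}^n\lambda_i(S(X))&\ge\sum_{i=k}^n\lambda_i(X)^{1/2}.\label{bottom}
\end{align}
\end{prop}

\begin{proof}
Put $c=\lambda_k(X)$, and let $X_+$ and $X_-$ be obtained by applying the functions $\max(x,c)$ and $\min(x,c)$ to $X$. By \eqref{S} we have $S(X_+)\ge S(X)$ and $S(X_+)\ge\sqrt c\,I$. Using Proposition \ref{trace} for $X_+$, we get
\begin{align*}
\sum_{i=1}^k\lambda_i(S(X))^2&\le\sum_{i=1}^k\lambda_i(S(X_+))^2\le\tr S(X_+)^2-(n-k)c\\
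&\le\tr X_+-(n-k)c=\sum_{i=1}^k\lambda_i(X).
\end{align*}
Likewise $S(X_-)\le S(X)$ and $S(X_-)\le\sqrt c\,I$, whence
\begin{align*}
\sum_{i=k}^n\lambda_i(S(X))&\ge\sum_{i=k}^n\lambda_i(S(X_-))\ge\tr S(X_-)-(k-1)\sqrt c\\
&\ge\tr X_-^{1/2}-(k-1)\sqrt c=\sum_{i=k}^n\lambda_i(X)^{1/2}.\qedhere
\end{align*}
\end{proof}

With $X=\Omega$, the inequality \eqref{top} is the conjecture \eqref{conj}. For $p<1/2$ the same argument does not apply, because $\sum_jw_jT_j^{2p}$ need not be a multiple of $I$. We shall instead use \eqref{top} with $X$ a fractional power of $\Omega$, and control the remaining power of $\Omega$ by the following inequality of Young type.

\begin{prop}\label{young}
Let $B,C\in\mathbb P$, let $0<p<1/2$, and let $Y\ge0$ have rank at most $k$. Then
\[
\tr Y^{2p}(BCB)^p\le2p\tr YB+(1-2p)\sum_{i=1}^k\lambda_i(C)^{p/(1-2p)}.
\]
\end{prop}

\begin{proof}
The left side equals $\tr HK$, where
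\[
H=B^pY^{2p}B^p,\qquad K=B^{-p}(BCB)^pB^{-p}.
\]
Let $\beta_i=\lambda_i(B^{1/2}YB^{1/2})$ and $\gamma_i=\lambda_i(C)$. Apply \eqref{araki} first with $(U,V,s)=(B^{1/2},Y,2p)$, and then with $(U,V,s)=(B^{-1},BCB,p)$. This gives
\[
\lambda(H)\prec_{w\log}(\beta_i^{2p})_i,\qquad\lambda(K)\prec_{w\log}(\gamma_i^p)_i.
\]
All four vectors are decreasingly ordered, so these relations can be multiplied entrywise. Since $\beta_i=0$ for $i>k$, we obtain
\[
\tr HK\le\sum_{i=1}^n\lambda_i(H)\lambda_i(K)\le\sum_{i=1}^k\beta_i^{2p}\gamma_i^p.
\]
Finally, $\beta_i^{2p}\gamma_i^p\le2p\beta_i+(1-2p)\gamma_i^{p/(1-2p)}$ by the arithmetic-geometric mean inequality, and $\sum_i\beta_i=\tr YB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency]
We first prove \eqref{curve}. The case $p=1/2$ has been dealt with, so let $0<p<1/2$ and $r=p/(1-p)$. Note that
\begin{equation}
(1-r)\,\frac p{1-2p}=r,\qquad rp+p=r.\label{exps}
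\end{equation}
Fix $k$, and put
\[
\sigma=\sum_{i=1}^k\lambda_i(\Omega)^r,\qquad\tau=\sum_{i=1}^k\lambda_i(Q_p)^r.
\]
Take the polar decompositions $\Omega^{r/2}T_j=U_jB_j$, in which $U_j$ is unitary and $B_j=(T_j\Omega^rT_j)^{1/2}$. By \eqref{T},
\[
A_j=B_jC_jB_j,\qquad\text{where } C_j=U_j^*\Omega^{1-r}U_j.
\]
Let $Y\ge0$ have rank at most $k$. Proposition \ref{young} and the first identity in \eqref{exps} show that
\[
\tr Y^{2p}A_j^p\le2p\tr YB_j+(1-2p)\sigma.
\]
Now $\sum_jw_jB_j=S(\Omega^r)$, and \eqref{top} with $X=\Omega^r$ gives
\[
2\tr YS(\Omega^r)\le2\sum_{i=1}^k\lambda_i(Y)\lambda_i(S(\Omega^r))\le\tr Y^2+\sigma.
\]
Averaging over $j$ therefore leads to
\begin{equation}
\tr Y^{2p}Q_p^p\le p\tr Y^2+(1-p)\sigma.\label{dual}
\end{equation}
Choose $Y=EQ_p^{r/2}$, where $E$ is the projection onto the span of orthonormal eigenvectors of $Q_p$ belonging to its $k$ largest eigenvalues. Then $\tr Y^2=\tau$. By the second identity in \eqref{exps}, the left side of \eqref{dual} also equals $\tau$. Hence $\tau\le\sigma$, and \eqref{curve} is proved. In view of \eqref{nest}, this covers (i) for $p>0$.

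Now let $p\le0$. From \eqref{mono} and \eqref{curve} we get $Q_p\prec_{[r]}\Omega$ for $r=q/(1-q)$, whenever $0<q\le1/2$. Letting $q\to0$ gives $Q_p\prec_{[0]}\Omega$. By \eqref{nest}, this covers (ii) and the rest of (i).

For (iii) it suffices, by \eqref{mono}, to treat $p=-1$. Let $R=\sum_jw_jT_j^{-1}$. Then $R\ge I$, by \eqref{T} and the operator convexity of the inverse. Also
\[
Q_{-1}^{-1}-R\Omega^{-1}R=\sum_{j=1}^mw_j(T_j^{-1}-R)\,\Omega^{-1}(T_j^{-1}-R)\ge0.
\]
The matrix $R\Omega^{-1}R$ has the same eigenvalues as $\Omega^{-1/2}R^2\Omega^{-1/2}$, and the latter dominates $\Omega^{-1}$. Thus $\lambda_i(Q_{-1}^{-1})\ge\lambda_i(\Omega^{-1})$ for all $i$. Taking reciprocals gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: necessity]
There are three ranges of $p$ to consider.

\emph{The range $p>1/2$.} For $n=1$ and two distinct positive numbers we have $Q_p>Q_{1/2}=\Omega$. So \eqref{rel} fails for every $r$.

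\emph{The range $0<p\le1/2$.} For $0<c<1$ and $\varepsilon>0$, take equal weights and
\[
\Omega=\begin{pmatrix}1&0\\0&\varepsilon\end{pmatrix},\qquad
T_\pm=\begin{pmatrix}1&\pm c\\\pm c&1\end{pmatrix},\qquad A_\pm=T_\pm\Omega T_\pm.
\]
As $\varepsilon\to0$, the matrix $A_\pm$ tends to $v_\pm v_\pm^*$, where $v_\pm=(1,\pm c)^T$. Hence, for any $p>0$, the matrix $Q_p^p$ tends to $(1+c^2)^{p-1}\diag(1,c^2)$. It follows that for all $p,r>0$,
\begin{equation}
\lim_{\varepsilon\to0}\frac{\tr Q_p^r}{\tr\Omega^r}=(1+c^2)^{r-r/p}\big(1+c^{2r/p}\big).\label{ratio}
\end{equation}
As $c\to1$ the right side tends to $2^{1+r-r/p}$, which exceeds $1$ if $0<r<p/(1-p)$. So \eqref{rel} fails for these $r$, and by \eqref{nest} for all smaller $r$.

\emph{The range $-1<p\le0$.} We must show that \eqref{rel} fails for each $r<0$. By \eqref{mono} we may assume that $p<0$. Put $q=-p\in(0,1)$ and $\gamma=(4/5)^q<1$. For each $\eta>0$ we shall construct three $3\times3$ matrices and weights such that $\lambda_2(\Omega)=1$, while $M=Q_p^p$ satisfies
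\begin{equation}
\lambda_3(M)\le\eta,\qquad\lambda_2(M)\le\gamma+\eta.\label{goal}
\end{equation}
This is enough. Indeed $r/p>0$, and so for small $\eta$
\[
\lambda_1(Q_p)^r+\lambda_2(Q_p)^r\le\eta^{r/p}+(\gamma+\eta)^{r/p}<1<\lambda_1(\Omega)^r+\lambda_2(\Omega)^r.
\]
Since $r<0$, this contradicts the inequality for $k=2$ in \eqref{rel}.

Let $b>0$, $0<\varepsilon<1$ and $N>1$, and set
\[
J=\begin{pmatrix}1&0\\0&1\\0&0\end{pmatrix},\quad
D=\begin{pmatrix}1&0\\0&1\\0&b\end{pmatrix},\quad
z=\begin{pmatrix}0\\-b\\1\end{pmatrix},\quad
W_\pm=\begin{pmatrix}1&\pm\frac12\\\pm\frac12&1\end{pmatrix}.
\]
With $\delta=\varepsilon/(2+2b^2)$, define
\[
T_\pm=JW_\pm J^*+\delta zz^*,\qquad
T_0=\frac1\varepsilon\Big(I-(1-\varepsilon)(JJ^*+\delta zz^*)\Big).
\]
The matrices $T_\pm$ are positive definite. We have $T_0\ge\frac12I$, because $I-(1-\varepsilon)JJ^*\ge\varepsilon I$ and $\delta zz^*\le\frac\varepsilon2I$. For the weights $w_\pm=(1-\varepsilon)/2$ and $w_0=\varepsilon$, the average of $T_+,T_-,T_0$ is $I$. So $\Omega=\diag(1,1,N)$ is the Wasserstein mean of the three matrices $A_j=T_j\Omega T_j$. Since $A_0\ge T_0^2\ge\frac14I$, we have
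\begin{equation}
w_0A_0^{-q}\le4\varepsilon I.\label{small}
\end{equation}

The identities $J^*D=I$ and $z^*D=0$ give $T_\pm D=JW_\pm$, that is, $T_\pm^{-1}J=DW_\pm^{-1}$. As $N\to\infty$ we have $\Omega^{-1}\to JJ^*$, and hence
\begin{equation}
A_\pm^{-1}\to Z_\pm:=DW_\pm^{-2}D^*.\label{Z}
\end{equation}
The matrices $Z_\pm$ depend on $b$ alone. Their nonzero eigenvalues $\mu_1\ge\mu_2$ are those of $W_\pm^{-2}\diag(1,1+b^2)$, and so
\[
\mu_1+\mu_2=\tfrac{20}9(2+b^2),\qquad\mu_1\mu_2=\tfrac{16}9(1+b^2).
\]
Thus $\mu_1\to\infty$ and $\mu_2\to4/5$ as $b\to\infty$. The projection onto the range of $Z_\pm$ is $\Pi=D(D^*D)^{-1}D^*$, and the spectral theorem gives $Z_\pm^q\le\mu_1^{q-1}Z_\pm+\mu_2^q\Pi$. Therefore
\[
J^*Z_\pm^qJ\le\mu_1^{q-1}W_\pm^{-2}+\mu_2^q\diag\Big(1,\frac1{1+b^2}\Big).
\]
Because $q<1$, the right side tends to $\diag(\gamma,0)$ as $b\to\infty$. Choose first $b$ large, then $\varepsilon$ small, and then $N$ large. Using \eqref{small} and \eqref{Z}, we can arrange that $M=\sum_jw_jA_j^{-q}$ satisfies
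\[
J^*MJ\le\diag(\gamma+\eta,\eta).
\]
Cauchy's interlacing theorem now gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $x_i=\lambda_i(\Omega)^{1/2}$ and $s_i=\lambda_i(Q_{1/2})^{1/2}$. By \eqref{bottom} with $X=\Omega$, we have $\sum_{i\ge k}(x_i-s_i)\le0$ for every $k$. If $r\le1/2$, the function $g(u)=h_r(u^2)$ is increasing and concave. So the numbers $g'(s_i)$ are positive and nondecreasing in $i$, and summation by parts gives
\begin{equation}
\sum_{i=k}^n\big(g(x_i)-g(s_i)\big)\le\sum_{i=k}^ng'(s_i)(x_i-s_i)\le0.\label{abel}
\end{equation}
This is \eqref{low}. The case $r=0$, $k=1$ is \eqref{det}.

If $r>1/2$, take $p=1/2$ in \eqref{ratio}. The right side is $1-rc^2+o(c^2)$ as $c\to0$. Hence $\tr Q_{1/2}^r<\tr\Omega^r$ for suitable $c$ and $\varepsilon$, and \eqref{low} fails for $k=1$.

Suppose that equality holds in \eqref{det}. Since the logarithm is strictly concave, \eqref{abel} forces $x_i=s_i$ for all $i$. Then $\tr S(\Omega)=\tr\Omega^{1/2}$, so for $X=\Omega$ there is equality in \eqref{tracenorm} for each $j$. A matrix whose trace equals its trace norm is positive semidefinite. Thus $\Omega^{1/2}T_j$ is Hermitian, and $\Omega$ commutes with $T_j$ and with $A_j$. Conversely, if $\Omega$ commutes with every $A_j$, then \eqref{fixed} becomes $\Omega^{1/2}=\sum_jw_jA_j^{1/2}$, which says that $\Omega=Q_{1/2}$.
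\end{proof}

\section{Remarks}

Theorems \ref{main} and \ref{lower}, together with the example \eqref{ratio}, give the complete comparison of $Q_{1/2}$ and $\Omega$ in the Schatten norms and quasi-norms. We always have
\[
\|Q_{1/2}\|_r\le\|\Omega\|_r\quad(r\ge1),\qquad
\|Q_{1/2}\|_r\ge\|\Omega\|_r\quad(0<r\le1/2).
\]
For $1/2<r<1$ both inequalities fail for suitable pairs of $2\times2$ matrices.

Another family of power means was introduced by Lim and P\'alfia \cite{lp}. Let
\[
X\#_tA=X^{1/2}\big(X^{-1/2}AX^{-1/2}\big)^tX^{1/2},\qquad0<t<1,
\]
be the weighted geometric mean, which is monotone in each variable. The mean $P_t$ is the unique solution in $\mathbb P$ of
\begin{equation}
X=\sum_{j=1}^mw_j(X\#_tA_j).\label{lp}
\end{equation}
Bhatia, Lim and Yamazaki \cite{bly} conjectured that $|||P_t|||\le|||Q_t|||$ for all unitarily invariant norms. The inequality is known for the operator norm \cite{ly}, the trace norm \cite{bly} and all Schatten norms \cite{ddf}. For $m=2$ and $t=1/2$ it was proved for all unitarily invariant norms in \cite{vnd}. Truncation gives the full conjecture, in a stronger form.

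\begin{thm}\label{blythm}
For $0<t<1$, all weights and all $A_1,\dots,A_m\in\mathbb P$,
\[
\lambda(P_t^t)\prec_w\lambda(Q_t^t).
\]
Consequently $|||P_t|||\le|||Q_t|||$ for every unitarily invariant norm.
\end{thm}

\begin{proof}
Let $X=P_t$, fix $k$, and put $c=\lambda_k(X)$. Let $E$ be the projection onto the span of orthonormal eigenvectors of $X$ belonging to its $k$ largest eigenvalues, and let $X_+=EX+c(I-E)$. For $A\in\mathbb P$, the inequality \eqref{araki} with $U=X_+^{1/2}$ and $V=X_+^{-1/2}AX_+^{-1/2}$ gives
\[
\tr X_+^{t-1}(X_+\#_tA)=\tr U^tV^tU^t\le\tr A^t.
\]
Since $X_+\ge X$ and $X_+\ge cI$, the matrix $X_+\#_tA$ dominates both $X\#_tA$ and $c^{1-t}A^t$. As $X_+^{t-1}=EX^{t-1}+c^{t-1}(I-E)$, it follows that
\[
\tr EX^{t-1}(X\#_tA)+\tr(I-E)A^t\le\tr A^t.
\]
In other words, $\tr EX^{t-1}(X\#_tA)\le\tr EA^t$. Put $A=A_j$, average over $j$, and use \eqref{lp}. The result is
\[
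\sum_{i=1}^k\lambda_i(X)^t=\tr EX^t\le\tr EQ_t^t\le\sum_{i=1}^k\lambda_i(Q_t)^t.
\]
The norm inequality follows from \eqref{nest} and the Ky Fan dominance theorem.
\end{proof}

Combining Theorems \ref{main} and \ref{blythm}, we have for any number of matrices
\[
\lambda(P_{1/2})\prec_w\lambda(Q_{1/2})\prec_w\lambda(\Omega).
\]
For $m=2$ the mean $P_{1/2}$ is the Heron mean of Section 1, so this chain contains both results of \cite{vnd} quoted there.

Finally, one may ask for which $r$ the inequalities \eqref{low} remain true when $Q_{1/2}$ is replaced by $Q_p$. Here our answer is incomplete. For $p<1/2$ they fail already for scalars. For $p\ge1$ they hold for every $r$, by \eqref{mono} and the inequality $\Omega\le Q_1$ of \cite{bjl1}. For $1/2<p<1$ they hold when $r\le1/2$, by \eqref{mono} and Theorem \ref{lower}, and they fail when $r>p$, as is seen by letting $c\to0$ in \eqref{ratio}. In the remaining range $1/2<r\le p<1$ the inequality with $k=1$ is true, since \eqref{mono}, \eqref{T} and the convexity of $\|\cdot\|_{2r}^{2r}$ give
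\[
\tr Q_p^r\ge\tr Q_r^r=\sum_{j=1}^mw_j\|\Omega^{1/2}T_j\|_{2r}^{2r}\ge\|\Omega^{1/2}\|_{2r}^{2r}=\tr\Omega^r.
\]
We do not know whether \eqref{low} holds for all $k$ in this range.

\end{document}
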